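\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\inv{^{-1}}
\newcommand\Ra{\mathbb R}
\newcommand\Ta{\mathbb T}
\newcommand\Za{\mathbb Z}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Angles, axes and the spectral gap]{Angles, axes and the zero-one law for the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher proved that for $n\geq 3$ the $n$-tuples in $SU(2)$ with a
spectral gap form a set of measure zero or one. We give a short proof
from the Lebesgue density theorem, Fubini's theorem and the rule for
multiplying two quaternions. Taking powers shows that, almost surely,
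the existence of a gap depends only on the axes of the $n$ rotations.
Taking one product shows that it does not depend on the axes either.

The proof uses neither the ergodicity of $\Out(F_n)$ nor the fact that
random elements generate a dense subgroup. It applies without change to
$n=2$, a case recently settled by Pikhurko and Sakamoto, and it covers
homogeneous spaces of almost direct products of $SU(2)$ and circle
factors.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:intro}

Let $\phi=(\phi_1,\ldots,\phi_n)$ be an $n$-tuple in $SU(2)$, acting by
translations on the space $L^2_0(SU(2))$ of square integrable functions
of mean zero. Put
$$z_\phi=\phi_1+\phi_1\inv+\cdots+\phi_n+\phi_n\inv,
\qquad
\lambda_1(\phi)=\sup_{\|v\|=1}\langle z_\phi v,v\rangle.$$
The self-adjoint operator $z_\phi$ has an orthonormal basis of
eigenvectors, so $\lambda_1(\phi)$ is also the supremum of its
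eigenvalues. One always has $\lambda_1(\phi)\leq 2n$, and $\phi$ is said
to have a {\em spectral gap} when the inequality is strict. The
following conjecture of Gamburd, Jakobson and Sarnak \cite{GJS} goes
back to a question in \cite{LPS}.

\begin{conjecture}
\label{conjecture:gap}
If $n\geq 2$, the tuples with a spectral gap have full Haar measure in
$SU(2)^n$.
\end{conjecture}

\noindent Tuples with a gap were first constructed by Drinfeld
\cite{Dr}, which by work of Rosenblatt \cite{Ro} solved the
Banach--Ruziewicz problem on $S^2$. Bourgain and Gamburd \cite{BG}
obtained a gap for tuples with algebraic entries that generate a dense
subgroup, but these form a null set.

The purpose of this note is to give a simple proof of the following
zero-one law.

\begin{theorem}
\label{theorem:main}
For each $n\geq 2$, the set of $\phi\in SU(2)^n$ with
$\lambda_1(\phi)<2n$ has Haar measure zero or one.
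\end{theorem}

\noindent For $n\geq 3$ this is the main theorem of Fisher \cite{Fi}.
For $n=2$ it is due to Pikhurko and Sakamoto \cite{PS}.

The earlier proofs go through the ergodic theory of automorphisms of the
free group $F_n$. Fisher observed that having a gap is a measurable
property of the subgroup generated by $\phi$, and applied Goldman's
theorem \cite{Go2} that $\Out(F_n)$ is ergodic on
$\Hom(F_n,SU(2))/SU(2)$ for $n\geq 3$. That theorem was derived from the
ergodicity of mapping class groups \cite{Go1}. Gelander
\cite[Theorem 1.6 and Remark 1.9]{Ge} found a much shorter route to
ergodicity, valid for all compact connected Lie groups, and with it the
simplest earlier proof of Fisher's theorem that we know. He first shows
that almost every pair generates a dense subgroup \cite[Lemma 1.4]{Ge}.
Even in $SU(2)$ this step calls on the density of irrational rotations
and on some knowledge of the closed subgroups. Since dense subgroups act
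ergodically, two of the generators can then be used to move a third.

For $n=2$ there is no third generator, and $\Out(F_2)$ is not ergodic.
Pikhurko and Sakamoto start from the description of its ergodic
components in \cite{Go1,PX}. They note that the absence of a gap passes
to subgroups, and connect the components by the map
$(a,b)\mapsto(a^2,b)$, which they reduce in trace coordinates to the
doubling map of the circle.

We take from \cite{PS} the idea of passing to powers. Our point is that
when this is done first, the rest of the machinery becomes unnecessary.
An element of $SU(2)$ has an angle and an axis. Powers multiply the
angles and fix the axes, so the existence of a gap is almost surely a
function of the axes alone. It is also unchanged when $\phi_1$ is
replaced by $\phi_1\phi_2$. But as the angles of $\phi_1$ and $\phi_2$
vary, with their axes fixed and distinct, the axis of $\phi_1\phi_2$
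runs through almost every direction in space. So the function of the
axes is constant. This argument needs no information about closed or
dense subgroups, and it makes no distinction between $n=2$ and
$n\geq 3$.

In \S\ref{section:further} we state the general form of the result,
which includes the extensions of the zero-one law to other groups and
spaces given in \cite{Fi}. The proofs are in \S\ref{section:proofs} and
use nothing from the papers cited above.

\section{Further results and hereditary sets.}
\label{section:further}

Let $K$ be an almost direct product of $SU(2)$ and circle factors, that
is, a quotient of $SU(2)^r\times(S^1)^d$ by a finite central subgroup.
Call a set $B\subset K^n$ {\em hereditary} if, along with any $\phi$, it
contains every $n$-tuple of elements of the group generated by
$\phi_1,\ldots,\phi_n$.

\begin{theorem}
\label{theorem:hereditary}
If $n\geq 2$, every hereditary Borel subset of $K^n$ has Haar measure
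zero or one.
\end{theorem}

\noindent The hypothesis $n\geq 2$ is needed, since any union of circle
subgroups of $SU(2)$ is hereditary.

The definitions of $z_\phi$ and $\lambda_1(\phi)$ make sense for
$\phi\in K^n$ in any nonzero strongly continuous unitary representation
of $K$.

\begin{theorem}
\label{theorem:general}
Fix such a representation and let $n\geq 2$. Then the set of
$\phi\in K^n$ with $\lambda_1(\phi)<2n$ has Haar measure zero or one.
\end{theorem}

\noindent In particular one may take $L^2_0(X)$ for any nontrivial
homogeneous space $X$ of $K$, such as the sphere $S^2$ for $K=SO(3)$.
Theorem \ref{theorem:main} is the case $X=K=SU(2)$.

\section{Proofs of the main results.}
\label{section:proofs}

The spectral gap enters only through the following standard lemma;
compare \cite[\S 3]{Fi} and \cite[Lemma 2.3]{PS}.

\begin{lemma}
\label{lemma:nogap}
The set $\{\phi\in K^n:\lambda_1(\phi)=2n\}$ is Borel and hereditary.
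\end{lemma}

\begin{proof}
Expanding the squares gives
$$2n-\lambda_1(\phi)=\inf_{\|v\|=1}\sum_{i=1}^n\|\phi_iv-v\|^2.$$
The right side is an infimum of continuous functions of $\phi$, hence
upper semicontinuous, hence Borel. It vanishes exactly when there are
unit vectors $v_k$ with $\|\phi_iv_k-v_k\|\to 0$ for every $i$. For a
fixed sequence $(v_k)$, the elements $g\in K$ with
$\|gv_k-v_k\|\to 0$ form a group, by unitarity and the triangle
inequality. So the set is hereditary.
\end{proof}

We identify $SU(2)$ with the unit quaternions and $\Ra^3$ with the
imaginary quaternions, which multiply by the rule
$uv=-u\cdot v+u\times v$. Let $\Ta=\Ra/2\pi\Za$, and give $\Ta$ and
$S^2$ their uniform probability measures. We write $\phi\in SU(2)^n$ in
polar coordinates,
$$\phi_i=\cos\theta_i+u_i\sin\theta_i,$$
with {\em angles} $\theta\in\Ta^n$ and {\em axes} $u\in(S^2)^n$. Haar
measure is the image of $\prod_i(2\sin^2\theta_i)\,d\theta\,du$, so
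``almost every $\phi$'' and ``almost every $(\theta,u)$'' mean the same
thing.

\begin{proof}[Proof of Theorems \ref{theorem:main},
\ref{theorem:hereditary} and \ref{theorem:general}]
By Lemma \ref{lemma:nogap} it suffices to prove Theorem
\ref{theorem:hereditary}. Let $B\subset K^n$ be a hereditary Borel set,
and suppose first that $K=SU(2)$.

\smallskip
{\em Step 1: the angles do not matter.} Fix $u$. Let $B_u$ be the set of
$\theta\in\Ta^n$ for which $\phi\in B$, and let $F(u)$ be its measure.
Since $\phi_i^k=\cos k\theta_i+u_i\sin k\theta_i$, the map
$\theta\mapsto k\theta$ sends $B_u$ into itself for every integer
$k\geq 1$. This map stretches any cube of side $2\pi/k$ uniformly over
$\Ta^n$, so $F(u)$ is at least the proportion of that cube occupied by
$B_u$. If $F(u)>0$, we center the cubes at a Lebesgue density point of
$B_u$ and let $k\to\infty$ to get $F(u)=1$. Thus $F$ takes only the
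values $0$ and $1$.

Replacing $u_i$ by $-u_i$ merely reflects $B_u$. So $F$ depends only on
the lines $\Ra u_i$, and we allow any nonzero vectors on these lines as
its arguments. By Fubini's theorem $F$ is measurable and
\begin{equation}
\label{equation:axes}
\mathbf 1_B(\phi)=F(\im\phi_1,\ldots,\im\phi_n)
\quad\text{for almost every }\phi.
\end{equation}

\smallskip
{\em Step 2: the axes do not matter.} Replacing $\phi_1$ by
$\phi_1\phi_2$ preserves Haar measure. It also preserves the group
generated by the tuple, and therefore $\mathbf 1_B$. Multiplying out
gives the classical formula of Rodrigues for the axis of a product:
$$\im(\phi_1\phi_2)=\sin\theta_1\sin\theta_2\,
(su_1+tu_2+u_1\times u_2),$$
where $s=\cot\theta_2$ and $t=\cot\theta_1$. Apply
\eqref{equation:axes} before and after the replacement. For almost every
$u$ we obtain
$$F(u)=F(su_1+tu_2+u_1\times u_2,\,u_2,\ldots,u_n)
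\quad\text{for almost every }(s,t)\in\Ra^2.$$
When $u_1\neq\pm u_2$, the vectors $su_1+tu_2+u_1\times u_2$ fill an
affine plane that misses the origin. Radial projection is a
diffeomorphism from this plane onto an open hemisphere. As $F$ depends
only on lines, for almost every $u$ we have
$$F(u)=F(w,u_2,\ldots,u_n)\quad\text{for almost every }w\in S^2.$$
So averaging over the first variable leaves $F$ unchanged almost
everywhere, and by symmetry the same is true of each variable. Averaging
over all of them in turn shows that $F$ is almost everywhere constant.
By \eqref{equation:axes}, $B$ has measure zero or one. This completes
the proof for $SU(2)$, and in particular the proof of Theorem
\ref{theorem:main}.

\smallskip
For general $K$ we may assume that $K=SU(2)^r\times(S^1)^d$, because the
preimage of $B$ under the covering map is a hereditary Borel set of the
same measure. Now each $\phi_i$ has $r+d$ angles and $r$ axes. Step 1 is
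unchanged, with $\Ta^{(r+d)n}$ in place of $\Ta^n$. In Step 2 the
product formula holds in each $SU(2)$ factor, with a separate pair
$(s,t)$ for each. Hence the $r$ axes of $\phi_1$ may be replaced by
almost any $w\in(S^2)^r$, and we finish by averaging as before.
\end{proof}

\section{Remarks and questions.}
\label{section:questions}

Being hereditary is a stronger condition than being $\Aut(F_n)$
invariant, so Theorem \ref{theorem:hereditary} does not reprove the
ergodicity theorems of Goldman and Gelander. It shows that the zero-one
law does not need them. Step 2 is also particular to the groups
considered here, since it matches the two angles of a pair in $SU(2)$
with the two dimensions of the space of axes. In $SU(3)$ a pair has four
angles, while the space of maximal tori has dimension six. For such
groups and $n\geq 3$ the zero-one law is proved in \cite{Ge}.

Step 1 holds for every choice of axes, without exception. For pairs in
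$SU(2)$, conjugation invariance lets us describe two axes by the angle
$\alpha\in[0,\pi/2]$ between them. So for each $\alpha$, either almost
all or almost none of the pairs with these axes have a gap on
$L^2_0(SU(2))$. By Theorem \ref{theorem:main} the same alternative holds
for almost every $\alpha$.

\begin{question}
Does the same alternative hold for every $\alpha>0$?
\end{question}

\noindent Since adding generators preserves a gap, a positive answer
would reduce Conjecture \ref{conjecture:gap} to the case of two
rotations through random angles about fixed perpendicular axes.

\end{document}
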